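\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\de}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\sa}[1]{\langle #1\rangle}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Prescribed curvature minimizers in arbitrary topology]{Minimizers of the prescribed curvature functional in planar sets of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

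\begin{document}

\begin{abstract}
We study the minimizers of $P(E)-\kappa|E|$ among the subsets of a bounded measurable set $\Om\subset\R^2$, with no assumption on the topology or on the boundary of $\Om$, and for the perimeter associated with any convex Wulff shape. We split the complement of $\Om$ into blocks by minimizing a sum of areas of parallel sets. This sum gives a lower bound for the functional, which is attained exactly when the blocks satisfy a weak no-neck condition. In that case we find all minimizers: they are intersections of unions of Wulff shapes of radius $\kappa^{-1}$, one union for each block. For Jordan domains this yields the structure theorem of Leonardi and Saracco without the hypothesis $|\de\Om|=0$, and a converse to the inner Cheeger formula. We also compute the Cheeger constant of every eccentric annulus, and we solve the anisotropic isoperimetric problem in Jordan domains with no necks.
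\end{abstract}

\maketitle

\section{Introduction}

The variational approach to curves of constant curvature $\kappa>0$ confined to a bounded set $\Om\subset\R^2$ consists in minimizing the prescribed curvature functional
\begin{equation}\label{eq:pmc}
\cF_\kappa[F]=P(F)-\kappa|F|,\qquad F\subset\Om,
\end{equation}
where $P$ is the perimeter in the sense of De Giorgi and $|\cdot|$ is the area. Minimizers exist by compactness and semicontinuity, see~\cite{Mag12}. There is a \emph{nontrivial} one, that is, one of positive area, precisely when $\kappa$ is at least the \emph{Cheeger constant}
\[
h_\Om=\inf\{\,P(F)/|F| : F\subset\Om,\ |F|>0\,\}.
\]
For $\kappa=h_\Om$ the nontrivial minimizers are the Cheeger sets of $\Om$.

Explicit descriptions of the minimizers involve the inner parallel set $\Om^r$, made of the centers of the balls of radius $r=\kappa^{-1}$ contained in $\Om$. They were first obtained for convex sets~\cite{SZ97,KL06} and for strips~\cite{LP16}. Leonardi, Neumayer and Saracco~\cite{LNS17} then treated the Cheeger problem in Jordan domains with \emph{no necks of radius $r$}, which means that $\Om^r$ is path-connected. They proved there the \emph{inner Cheeger formula} $|\Om^r|=\pi r^2$ for $r=h_\Om^{-1}$. For general $\kappa$, Leonardi and Saracco obtained the following result.

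\begin{thm}[Theorem~2.3 of~\cite{LS20}]\label{thm:LS}
Let $\kappa=r^{-1}\ge h_\Om$, where $\Om$ is a Jordan domain with $|\de\Om|=0$ and no necks of radius $r$. The largest minimizer of $\cF_\kappa$ is the Minkowski sum $\Om^r\oplus B_r$. The smallest nontrivial one is $C\oplus B_r$, where $C$ is obtained from $\Om^r$ by deleting the curves attached to $\overline{\interior(\Om^r)}$ at one end only.
\end{thm}

In~\cite{LS22} the same authors classified all minimizers, and covered values $\kappa<h_\Om$ under the constraint $|F|\ge\pi r^2$. The assumptions on $\Om$ are unchanged there, as they are in the recent paper~\cite{FFS26}. Whether $|\de\Om|=0$ is needed is left open in~\cite{LNS17,LS20}. Holes, on the other hand, make the statement false, a counterexample being a disk with a small hole near its boundary~\cite{LNS17}.

Here we prove a structure theorem that needs neither of these two assumptions. It applies to bounded measurable sets, with any number of holes at any distance from each other. The new ingredient is a partition of the complement of $\Om$ into \emph{blocks}, selected by a minimization that involves only areas of parallel sets. The largest minimizer is found by taking, for each block, the union of the balls of radius $r$ that avoid that block, and then intersecting these unions. The no-neck condition is imposed on each block, in a form that is both necessary and sufficient for the resulting formula for $\min\cF_\kappa$. The complement of a Jordan domain is always a single block, so the question on $|\de\Om|$ is settled as a special case. Moreover, the results hold for every anisotropic perimeter, including crystalline and nonsymmetric ones. To our knowledge, in the anisotropic setting such a description was available only for convex $\Om$, see~\cite{KN08}.

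We do not use the regularity of minimizers or the cut locus. Our starting point is the kinematic formula, employed as in the proofs of Bonnesen's inequality by Blaschke and Santal\'o, see~\cite{San76}. In the Euclidean case, the inequalities of Section~\ref{sec:parallel} are versions of the estimates of Sz.-Nagy~\cite{SzN59} on parallel sets; an estimate of this type is applied to the Cheeger constant of simple polygons in~\cite[Theorem~30.1]{PS26}. We also need their equality cases, which we obtain from a winding number argument. The grouping of obstacles is familiar from fencing problems in computational geometry. In particular, Blank et al.~\cite{Bla25} give an algorithm that encloses Euclidean polygons with least perimeter plus area, through a minimum cut in an arrangement of circular arcs. Finally, our minimization over partitions is a countable version of the Dilworth truncation of a submodular function, and the exchange argument in Section~\ref{sec:partitions} comes from that theory, see~\cite{Nar95}.

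Section~\ref{sec:results} contains the definitions and the statements. In Section~\ref{sec:parallel} we deal with a single connected obstacle, and in Section~\ref{sec:partitions} with optimal partitions. The structure theorem and its corollaries are proved in Section~\ref{sec:main}, and the application to the isoperimetric problem in Section~\ref{sec:iso}.

\section{Statement of the main results}\label{sec:results}

We fix a bounded, open, convex set $W\subset\R^2$ containing the origin, the \emph{Wulff shape}, and we write $w=|W|$, $W_r=rW$ and $W_r(x)=x+W_r$. From now on, the perimeter in~\eqref{eq:pmc} and in $h_\Om$ is
\[
P(F)=\int_{\de^*F}\varphi(\nu_F)\,d\mathcal H^1,\qquad \varphi(\nu)=\sup_{z\in W}z\cdot\nu ,
\]
where $\nu_F$ is the outer normal, and $P(F)=+\infty$ if $F$ does not have finite perimeter. The Euclidean case is $W=B_1$, $w=\pi$.

Throughout, $\Om$ is a bounded measurable set of positive area, and $H$ is its closed convex hull. A set is \emph{cobounded} if its complement is bounded. The support $\spt Y$ of a measurable set $Y$ consists of the points all of whose neighborhoods meet $Y$ in positive measure. We set
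\[
N_r(Y)=\{\,x:|W_r(x)\cap Y|>0\,\}=\spt Y\oplus(-W_r),\qquad A_r(Y)=\R^2\setminus N_r(Y).
\]
The closed set $A_r(Y)$ collects the centers of the Wulff shapes that avoid $Y$. We put $\Om^r=A_r(\Om^c)$. For a domain bounded by finitely many disjoint Jordan curves, this is the usual set $\{x:W_r(x)\subset\Om\}$.

\begin{defin}
The \emph{cost} of a set $Y$ of positive measure is
\[
\lambda_r(Y)=\begin{cases}|N_r(Y)|-wr^2&\text{if $Y$ is bounded},\\ wr^2-|A_r(Y)|&\text{if $Y$ is cobounded}.\end{cases}
\]
A \emph{partition} is a finite or countable partition $\cP$ of $\Om^c$, up to null sets, into sets of positive measure, called \emph{blocks}, one of which contains $H^c$. It is \emph{optimal} if it attains
\[
\Lambda_r(\Om)=\inf_{\cP}\ \sum_{Y\in\cP}\lambda_r(Y).
\]
\end{defin}

Equalities and inclusions between blocks, or between competitors in~\eqref{eq:pmc}, are understood up to null sets.

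\begin{prop}\label{prop:partitions}
For every $r>0$ the following hold.
\begin{itemize}
\item[(a)] Optimal partitions exist. One of them, $\cP^f$, is finer than all the others, and one, $\cP^c$, is coarser than all the others.
\item[(b)] If $O\subset\Om^c$ is open and connected, then in every optimal partition $\overline O\setminus\Om$ lies in a single block.
\end{itemize}
\end{prop}

Thus, for a domain bounded by finitely many disjoint Jordan curves, one only has to compare the finitely many ways of grouping the components of $\Om^c$. For a Jordan domain the only optimal partition is $\{\Om^c\}$, and
\begin{equation}\label{eq:jordan}
\Lambda_r(\Om)=wr^2-|\Om^r|.
\end{equation}

\begin{defin}
A block $Y$ \emph{leaves no necks of radius $r$} if $A_r(Y)$ is nonempty and connected. A \emph{core} of $Y$ is a nonempty, closed, connected set $C$ such that $\interior A_r(Y)\subset C\subset A_r(Y)$.
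\end{defin}

If $Y$ leaves no necks, then $A_r(Y)$ is itself a core. We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $\Om\subset\R^2$ be bounded and measurable, and let $\kappa=r^{-1}\ge h_\Om$.
\begin{itemize}
\item[(i)] One has $r\min\cF_\kappa\ge\Lambda_r(\Om)$, with equality if and only if there is an optimal partition all of whose blocks have a core. In that case the nontrivial minimizers are exactly the sets
\begin{equation}\label{eq:form}
\bigcap_{Y\in\cP}(C_Y\oplus W_r),\qquad\text{$\cP$ optimal, $C_Y$ a core of $Y$.}
\end{equation}
\item[(ii)] If the blocks of $\cP^f$ leave no necks of radius $r$, then
\[
E^M_\kappa=\bigcap_{Y\in\cP^f}\big(A_r(Y)\oplus W_r\big)
\]
is a minimizer, and it contains every minimizer.
\item[(iii)] If the blocks of $\cP^c$ leave no necks of radius $r$, then each of them has a smallest core $C^m_Y$. The set
\[
E^m_\kappa=\bigcap_{Y\in\cP^c}(C^m_Y\oplus W_r)
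\]
is a nontrivial minimizer, and it is contained in every nontrivial minimizer.
\end{itemize}
\end{thm}

When no optimal partition admits cores, as for a dumbbell with two large bells and a thin handle, we obtain the strict inequality in~(i) but no description of the minimizers.

Theorem~\ref{thm:main} rests on the next inequality, which holds for every radius. For Jordan domains with no necks it also solves the constrained problem of~\cite{LS22}.

\begin{thm}\label{thm:ineq}
Let $r>0$, and let $F\subset\Om$ satisfy $|F|\ge wr^2$. Then
\[
rP(F)-|F|\ge\Lambda_r(\Om),
\]
with equality if and only if $F$ has the form~\eqref{eq:form}.
\end{thm}

The first consequence is an inner Cheeger formula, together with its converse.

\begin{cor}\label{cor:cheeger}
If $\Lambda_r(\Om)=0$, then $h_\Om\ge r^{-1}$, with equality if and only if there is an optimal partition all of whose blocks have a core. In particular, if $\Om$ is any Jordan domain and $|\Om^r|=wr^2$, then $h_\Om=r^{-1}$ if and only if $\interior(\Om^r)$ lies in a single connected component of $\Om^r$.
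\end{cor}

When the Wulff shape can pass between the holes, the intersection in~(ii) reduces to the set in Theorem~\ref{thm:LS}.

\begin{cor}\label{cor:holes}
Let $\Om$ be a domain bounded by $k+1$ disjoint Jordan curves, possibly of positive area, and let $\kappa=r^{-1}\ge h_\Om$. Assume that $\Om^r$ is connected and that no set $W_r(x)$ meets two of the curves. Then
\[
E^M_\kappa=\Om^r\oplus W_r,\qquad r\min\cF_\kappa=(1-k)wr^2-|\Om^r|.
\]
If $k=0$, the nontrivial minimizers are exactly the sets $C\oplus W_r$ with $C$ closed, connected and $\interior(\Om^r)\subset C\subset\Om^r$, and there is a smallest such $C$.
\end{cor}

Narrow gaps between different components of $\Om^c$ are allowed in Theorem~\ref{thm:main}. For instance, the family containing the counterexample of~\cite{LNS17} can be solved completely.

\begin{cor}\label{cor:annulus}
Let $W=B_1$ and $\Om=B_b(0)\setminus\overline{B_a(z)}$, with $a>0$ and $|z|+a<b$. Let $\rho\in(0,b)$ be the solution of $|B_{b-\rho}(0)\setminus B_{a+\rho}(z)|=\pi\rho^2$. Then
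\[
h_\Om^{-1}=\max\{\rho,\ (b-a)/2\}.
\]
The largest Cheeger set is $\Om$ if $\rho\le(b-a)/2$, and $\Om^\rho\oplus B_\rho$ otherwise.
\end{cor}

Lastly, we consider the isoperimetric profile $\mathcal J(V)=\inf\{P(F):F\subset\Om,\ |F|=V\}$. For $W=B_1$ and $|\de\Om|=0$, the classification and the convexity below are due to~\cite{LS20,LS22}.

\begin{thm}\label{thm:iso}
Let $\Om$ be a Jordan domain, let $R=\max\{r:\Om^r\ne\emptyset\}$, and assume that $\Om^r$ is connected for all $r\le R$. For $wR^2\le V<|\Om|$ one has
\begin{equation}\label{eq:profile}
\mathcal J(V)=\max_{0<r\le R}\frac{V+wr^2-|\Om^r|}{r},
\end{equation}
so $\mathcal J$ is convex in this range. If $r$ attains the maximum, the sets attaining $\mathcal J(V)$ are exactly the sets $C\oplus W_r$ of area $V$, with $C$ a core of $\Om^c$ for the radius $r$.
\end{thm}

\section{Properties of parallel sets}\label{sec:parallel}

Replacing $W$ with $W_r$ turns $P$ into $rP$ and $w$ into $wr^2$. Hence, unless a radius is displayed, we take $r=\kappa=1$ and drop these subscripts. We write $K=\overline W$. To treat bounded and cobounded sets together, we set
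\[
\sigma(D)=1,\ \ \sa D=|D|\quad\text{if $D$ is bounded},\qquad
\sigma(D)=-1,\ \ \sa D=-|D^c|\quad\text{if $D$ is cobounded},
\]
and $\cF[D]=P(D)-\sa D$. Then $\sa{D^c}=-\sa D$ and $\lambda(Y)=\sa{N(Y)}-\sigma(Y)w$.

For any set $S$, each point of $\de(S\oplus W)$ lies on the boundary of a translate of $W$ contained in the open set $S\oplus W$. So $\de(S\oplus W)$ has no points of density one, and it is a null set. The same holds for $-W$. In particular,
\begin{equation}\label{eq:null}
|(S\oplus K)\setminus(S\oplus W)|=0,\qquad|\de A(Y)|=0 .
\end{equation}
Thus a closed set $C\subset A(Y)$ contains $\interior A(Y)$ if and only if $|A(Y)\setminus C|=0$.

We use the Wulff inequality $P(F)\ge2\sqrt{w|F|}$ for bounded $F$, in which equality holds only for translated dilates of $W$, see~\cite{FM91}. A set of finite perimeter is \emph{indecomposable} if it cannot be split into two sets of positive measure whose Euclidean perimeters add up to its own. By~\cite[Proposition~2 and Theorem~1]{ACMM01}, connected open sets of finite perimeter are indecomposable. Moreover, every set of finite perimeter splits into at most countably many indecomposable \emph{components} of positive measure, whose Euclidean perimeters add up to its own, and every indecomposable subset lies in one of them.

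A \emph{polygonal set} is a bounded or cobounded set that is the closure of its interior and is bounded by finitely many disjoint simple closed polygonal curves.

\begin{lem}\label{lem:approx}
Let $X$ be indecomposable, bounded or cobounded, with $|X|>0$. There are connected polygonal sets $X_j$, contained in the $1/j$-neighborhood of $\spt X$, such that the sets $X_j\triangle X$ are uniformly bounded, $|X_j\triangle X|\to0$ and $P(X_j^c)\to P(X^c)$.
\end{lem}

\begin{proof}
Take suitable superlevel sets of the mollifications of $1_X$, and replace their boundaries with fine inscribed polygons. This gives polygonal sets $S_j$ whose Euclidean perimeters converge to that of $X$. By Reshetnyak's continuity theorem they have all the required properties except connectedness, see~\cite[Chapters~13 and~20]{Mag12}.

Let $X_j$ be a connected component of $S_j$ of largest, possibly infinite, area. If $|S_j\setminus X_j|\not\to0$, then along a subsequence the components of $S_j$ can be sorted into two groups whose areas stay bounded away from zero. By compactness and semicontinuity, the two groups subconverge to a decomposition of $X$, which is impossible. So $|X_j\triangle X|\to0$. Since $P(X_j^c)\le P(S_j^c)$, semicontinuity gives $P(X_j^c)\to P(X^c)$.
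\end{proof}

\begin{lem}\label{lem:kinematic}
Let $X\ne\emptyset,\R^2$ be a connected polygonal set, and let $n(x)$ be the number of connected components of $X\cap(x+K)$. Then
\begin{equation}\label{eq:deficit}
\cF[X^c]-\lambda(X)\ \ge\ |\{n\ge2\}|+\sum_G\min\{w,|G|\}-w,
\end{equation}
where $G$ runs over the connected components of $X^c$.
\end{lem}

\begin{proof}
On finite unions of compact convex sets, the Euler characteristic $\chi$ is additive, and it equals the number of components minus the number of bounded components of the complement. For a compact polygonal set $S$ one has the translative kinematic formula
\begin{equation}\label{eq:kin}
\int_{\R^2}\chi\big(S\cap(x+K)\big)\,dx=|S|+P(S^c)+w\chi(S).
\end{equation}
Indeed, for a triangle, a segment (with both sides counted in $P$) or a point, this is the mixed area expansion of $|S\oplus(-K)|$. The general case follows by inclusion--exclusion over a triangulation.

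Let $G_1,\dots,G_m$ be the bounded components of $X^c$, and let $T_i=\{x:G_i\subset x+K\}$. Then $\chi(X\cap(x+K))=n(x)-\sum_i1_{T_i}(x)$. If $T_i\ne\emptyset$, the inclusion $G_i\oplus(-T_i)\subset K$ and the Brunn--Minkowski inequality give $|G_i|+|T_i|\le w$. So in all cases
\begin{equation}\label{eq:Ti}
w-|T_i|\ge\min\{w,|G_i|\}.
\end{equation}

If $X$ is bounded, then $\chi(X)=1-m$, and~\eqref{eq:kin} reads
\[
\cF[X^c]=\int n\,dx-w+\sum_i(w-|T_i|).
\]
Here $\int n\ge|N(X)|+|\{n\ge2\}|$. The unbounded component of $X^c$ contributes $w$ to the sum in~\eqref{eq:deficit}, so the claim follows from~\eqref{eq:Ti}.

If $X$ is cobounded, let $Q$ be a closed square whose interior contains every translate of $K$ that meets $\overline{X^c}$. Subtracting~\eqref{eq:kin} for $Q$ from~\eqref{eq:kin} for $X\cap Q$, we get
\[
\cF[X^c]=\int(n-1)\,dx+\sum_i(w-|T_i|).
\]
Now $\int(n-1)\ge|\{n\ge2\}|-|A(X)|$, and we conclude again by~\eqref{eq:Ti}.
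\end{proof}

\begin{prop}\label{prop:lower}
Let $X$ be indecomposable, bounded or cobounded, with $|X|>0$ and $|X^c|\ge w$. Then $\cF[X^c]\ge\lambda(X)$, that is,
\begin{equation}\label{eq:steiner}
|N(X)\setminus X|\le P(X^c)+\sigma(X)w .
\end{equation}
If equality holds, then $A(X)$ is nonempty and connected, and $X^c=A(X)\oplus W$ up to a null set.
\end{prop}

\begin{proof}
If $|X^c|=w$, the Wulff inequality gives $\cF[X^c]\ge w\ge\lambda(X)$. Equality forces $X^c$ to be a translate of $W$, and then $A(X)$ is a point.

Let $|X^c|>w$. Take $X_j$ from Lemma~\ref{lem:approx}, and let $n_j$ be the corresponding functions in Lemma~\ref{lem:kinematic}. Each point of $N(X)$ belongs to $N(X_j)$ for large $j$, so $\liminf\lambda(X_j)\ge\lambda(X)$ by Fatou's lemma. For large $j$ we have $|X_j^c|>w$, hence the sum in~\eqref{eq:deficit} is at least $w$. Letting $j\to\infty$ proves the inequality.

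Assume that equality holds. Then $|\{n_j\ge2\}|\to0$, and the sum in~\eqref{eq:deficit} tends to $w$. Since $|X_j^c|\to|X^c|>w$, for large $j$ exactly one component $G_j$ of $X_j^c$ has area at least $w$, and the total area of the others tends to zero. Therefore $|G_j\triangle X^c|\to0$. Passing to a subsequence, we may assume that $1_{G_j}\to1_{X^c}$ almost everywhere and that $\sum_j|\{n_j\ge2\}|<\infty$. Call $x$ \emph{good} if $n_j(x)\le1$ for all large $j$. By the Borel--Cantelli lemma, almost every point is good. Write $C=A(X)$.

\emph{Step (i). Let $\Gamma\subset N(X)$ be a finite union of closed segments, and let $\theta\in(0,1)$. For all large $j$ there is a continuous map $f_j\colon\Gamma\to X_j$ such that $f_j(x)\in W_{1+\theta}(x)$ for all $x\in\Gamma$.}

By compactness, after reducing $\theta$, the function $x\mapsto|W_{1-\theta}(x)\cap X|$ has a positive minimum on $\Gamma$. So for large $j$ the set $W_{1-\theta}(x)$ meets $X_j$ for all $x\in\Gamma$. Subdivide $\Gamma$ into a finite graph with edges so short that each edge $e$ has a good point $x_e$ with $\pm(x-x_e)\in W_\theta$ for all $x\in e$. At each vertex $v$ choose $f_j(v)\in X_j\cap W_{1-\theta}(v)$. The images of the endpoints of $e$ lie in $X_j\cap(x_e+K)$. For large $j$ this finite union of compact convex sets is connected, hence path-connected. We define $f_j$ on $e$ as a path in it. The claim follows, because $x_e+K\subset W_{1+\theta}(x)$ for $x\in e$.

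\emph{Step (ii). $X^c=C\oplus W$ up to a null set; in particular $C\neq\emptyset$.}

The set $C\oplus W$ is disjoint from $\spt X$. By~\eqref{eq:null}, it is enough to prove that a point $p\notin C\oplus K$ belongs to only finitely many $G_j$. For such $p$, the compact set $p-K$ lies in the open set $N(X)$. Choose a compact convex polygon $S\subset N(X)$ and $\theta\in(0,1)$ such that
\[
p-W_{1+\theta}\subset\interior S,\qquad(1+2\theta)^2w<|X^c| .
\]
Divide $S$ into triangles $T$ with $T\oplus(-T)\subset W_\theta$, and apply Step~(i) to the union of their edges.

Suppose that $p\in G_j$ with $j$ large. For each triangle $T$, the loop $f_j|_{\de T}$ lies in $X_j$ and in a translate of $W_{1+2\theta}$. Its winding number is constant on $G_j$. It also vanishes outside that translate, whose area is smaller than $|G_j|$. Hence it vanishes at $p$. Summing over the triangles, we find that $f_j|_{\de S}$ has winding number zero about $p$. However, for $x\in\de S$ the segment $[x,f_j(x)]$ lies in $W_{1+\theta}(x)$, which does not contain $p$. So $f_j|_{\de S}$ is homotopic to $\de S$ in $\R^2\setminus\{p\}$, and its winding number is one. This is a contradiction.

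\emph{Step (iii). $C$ is connected.}

Otherwise $C$ is the disjoint union of two nonempty closed sets $C'$ and $C''$. As $C$ is bounded or cobounded, we may assume that $C'$ is compact. Take a compact polygonal set $S$ with $C'\subset\interior S$ and $S\cap C''=\emptyset$. The oriented cycle $\Gamma=\de S$ lies in $N(X)$, and its winding number is one on $C'$ and zero on $C''$. Choose $s_0\in(0,1)$ such that $W_{2s_0}(x)\cap C=\emptyset$ for all $x\in\Gamma$. Then choose $\theta\in(0,1)$ with $\tau=(1-s_0)(1+\theta)<1$, and let $f_j$ be given by Step~(i).

Fix $a\in C$. The compact set $a+\tau K$ misses $\spt X$, so it misses $X_j$ for large $j$. Being connected and of fixed positive area, it lies in $G_j$ for large $j$. Suppose that $a=x+s(f_j(x)-x)$ for some $x\in\Gamma$ and $s\in[0,1]$. Then $s>s_0$, and
\[
f_j(x)=a+(1-s)(f_j(x)-x)\in a+\tau K,
\]
which contradicts $f_j(x)\in X_j$. So the cycles $\Gamma$ and $f_j(\Gamma)$ have the same winding number about $a$. Applying this to a point of $C'$ and to a point of $C''$, we see that the winding number of $f_j(\Gamma)$ is not constant on $G_j$. This is impossible, as $G_j$ is connected and disjoint from $f_j(\Gamma)$.
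\end{proof}

Integrating~\eqref{eq:steiner} along parallel sets gives a bound in the opposite direction.

\begin{prop}\label{prop:upper}
If $C$ is a core of a block $Y$, then $\cF[C\oplus W]\le\lambda(Y)$.
\end{prop}

\begin{proof}
Put $\sigma=\sigma(C)=-\sigma(Y)$. Since $\sa C=-\sa{N(Y)}$, we have to show that
\[
P(C\oplus W)\le|(C\oplus W)\setminus C|+\sigma w .
\]
The function $d(x)=\inf\{t>0:x\in C\oplus W_t\}$ is Lipschitz, $\varphi(\nabla d)\le1$ almost everywhere, and $\{d<t\}=C\oplus W_t$. Set $p(t)=P(C\oplus W_t)$ and $I(t)=\int_t^1p(s)\,ds$. By the coarea formula, $I(t)\le|\{t<d<1\}|$ for $t\in[0,1)$.

For almost every $t\in(0,1)$ the connected open set $X=C\oplus W_t$ has finite perimeter, so it is indecomposable. It is disjoint from $y-W_{1-t}$ for any $y\in\spt Y$, whence $|X^c|\ge(1-t)^2w$. We may thus apply~\eqref{eq:steiner} to $X$ with the Wulff shape $-W_{1-t}$. For this shape, $N(X)$ becomes $C\oplus W$ and the perimeter of $X^c$ becomes $(1-t)p(t)$. We obtain
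\[
I(t)\le(1-t)p(t)+\sigma w(1-t)^2 .
\]
This says that the locally absolutely continuous function $\psi(t)=I(t)/(1-t)+\sigma w(1-t)$ has $\psi'\le0$ almost everywhere on $[0,1)$. By lower semicontinuity,
\[
P(C\oplus W)\le\liminf_{t\to1^-}p(t)\le\lim_{t\to1^-}\psi(t)\le\psi(0)\le|(C\oplus W)\setminus C|+\sigma w.\qedhere
\]
\end{proof}

\section{Optimal partitions and their cores}\label{sec:partitions}

We begin with some properties of the cost. It is nondecreasing under inclusion among bounded sets, and also among cobounded sets. Since $W$ contains a disk, there is $c>0$ such that
\begin{equation}\label{eq:two}
|(p-W)\cup(q-W)|\ge w+c\min\{1,|p-q|\}\qquad\text{for all }p,q .
\end{equation}
Hence every bounded $Y$ of positive measure satisfies
\begin{equation}\label{eq:diam}
\lambda(Y)\ge c\min\{1,\diam\spt Y\}>0 .
\end{equation}
The block $Y_0$ containing $H^c$ has $A(Y_0)\subset H$, so $\lambda(Y_0)\ge w-|H|$. In particular $\Lambda=\Lambda_1(\Om)$ is finite. Next, $N$ commutes with countable unions and $N(Y\cap Y')\subset N(Y)\cap N(Y')$. Therefore
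\begin{align}
\lambda(Y\cup Y')&=\lambda(Y)+\lambda(Y')+w-|N(Y)\cap N(Y')| &&\text{if $Y$ or $Y'$ is bounded},\label{eq:merge}\\
\lambda(Y\cup Y')&\le\lambda(Y)+\lambda(Y')-\lambda(Y\cap Y') &&\text{if }|Y\cap Y'|>0.\label{eq:submod}
\end{align}

It is convenient to allow overlaps. A \emph{cover} is an at most countable family of sets $Y_i\subset\Om^c$ of positive measure that cover almost all of $\Om^c$, with $Y_0\supset H^c$ and $Y_i\subset H$ for $i\ge1$. Its cost is $\sum_i\lambda(Y_i)$. If we remove from each member the preceding ones and discard null sets, we get a partition of no larger cost. So every cover costs at least $\Lambda$. If two of the supports share two points, then merging the two members strictly lowers the cost, by~\eqref{eq:two} and~\eqref{eq:merge}. This proves the following lemma.

\begin{lem}\label{lem:cover}
In a cover of cost at most $\Lambda$, the supports of two different members share at most one point. In particular, such a cover is an optimal partition.
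\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:partitions}]
Fix a closed square $Q$ with $H\subset\interior Q$, and set $\Phi(\cP)=\sum_{Y\in\cP}|Y\cap Q|^2$. Every block meets $Q$ in positive measure, so $\Phi$ strictly decreases under proper refinement.

\emph{Step (i). If the costs of the partitions $\cP_j$ tend to $\Lambda$, there is an optimal partition $\cP$ such that $\Phi(\cP_j)\to\Phi(\cP)$ along a subsequence.}

By~\eqref{eq:diam}, the diameters of the supports of the bounded blocks of $\cP_j$ have sum at most a constant $M$. List these blocks as $Y_1^j,Y_2^j,\dots$ by nonincreasing diameter, adding empty sets if the list is finite, and let $Y_0^j$ be the cobounded block. The $i$-th diameter is at most $M/i$, so
\begin{equation}\label{eq:tail}
\sum_{i>m}|Y_i^j|\le M^2/m\qquad\text{for all }j,m\ge1 .
\end{equation}
Along a diagonal subsequence, each $\spt Y_i^j$ either converges in the Hausdorff distance to a closed set $S_i$, or is eventually empty, in which case we put $S_i=\emptyset$. Let $Y_i=S_i\setminus\Om$. Then $|Y_i^j\setminus Y_i|\to0$ for every $i$. By~\eqref{eq:tail}, the sets $Y_i$ of positive measure form a cover $\cP$.

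Each point of $N(Y_i)\subset S_i\oplus(-W)$ belongs to $N(Y_i^j)$ for large $j$. By Fatou's lemma the cost of $\cP$ is at most $\Lambda$, so $\cP$ is an optimal partition by Lemma~\ref{lem:cover}. Finally, $\limsup_j|Y_i^j\cap Q|\le|Y_i\cap Q|$ for every $i$, and both families of areas have sum $|Q\setminus\Om|$. Together with~\eqref{eq:tail}, this gives $|Y_i^j\cap Q|\to|Y_i\cap Q|$ and $\Phi(\cP_j)\to\Phi(\cP)$.

\emph{Step (ii). Proof of~(a).}

By Step~(i) optimal partitions exist, and among them $\Phi$ has a minimum point $\cP^f$ and a maximum point $\cP^c$. Let $\cP$ and $\cP'$ be optimal, let $Y\in\cP$, and let $Y_1',Y_2',\dots$ be the blocks of $\cP'$ that meet $Y$ in positive measure. Apply~\eqref{eq:submod} to $Y\cup Y_1'\cup\dots\cup Y_{i-1}'$ and $Y_i'$, and sum over $i$. By monotone convergence,
\[
\lambda\Big(\bigcup_iY_i'\Big)+\sum_i\lambda(Y\cap Y_i')\le\lambda(Y)+\sum_i\lambda(Y_i').
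\]
Now modify $\cP$ by splitting $Y$ into the sets $Y\cap Y_i'$, and modify $\cP'$ by merging the sets $Y_i'$. The two new partitions have total cost at most $2\Lambda$, so both are optimal. If $\cP=\cP^f$ the splitting must be trivial, and if $\cP'=\cP^c$ the merging must be trivial. In either case $Y$ lies in a single block of $\cP'$, which proves~(a).

\emph{Step (iii). Proof of~(b).}

Let $S_i$ be the supports of the blocks of an optimal partition. By Lemma~\ref{lem:cover}, only countably many points belong to two of them. By~\eqref{eq:diam}, the bounded ones have summable diameters. So almost every horizontal or vertical line meets only finitely many $S_i$, and it meets them in disjoint sets.

Consider an open rectangle in $O$ with sides parallel to the axes. By Fubini's theorem, almost every horizontal or vertical section of it is covered by the $S_i$ up to zero length. Finitely many disjoint closed sets can cover a dense subset of an interval only if one of them contains it. Thus almost every section lies in one $S_i$ and meets no other. Horizontal and vertical sections cross, so the index is the same for almost all of them, and the rectangle lies in $S_i$. Overlapping rectangles have the same index by Lemma~\ref{lem:cover}. As $O$ is connected, $\overline O$ lies in a single $S_i$. Every other support meets $\overline O$ in at most one point, and~(b) follows.
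\end{proof}

\begin{lem}\label{lem:connected}
If $Y$ is a block of an optimal partition, then $N(Y)$ is connected.
\end{lem}

\begin{proof}
Suppose that $N(Y)$ is the disjoint union of nonempty open sets $U$ and $U'$. For $p\in\spt Y$, the connected set $p-W$ contains $p$ and lies in one of them. Hence $N(Y\cap U)=U$ and $N(Y\cap U')=U'$. If $Y$ contains the connected set $H^c$, so does one of the two pieces. Splitting $Y$ in this way gives a partition, which by~\eqref{eq:merge} costs $\Lambda-w$. This is impossible.
\end{proof}

\begin{lem}\label{lem:cores}
Let $Y\subset Y'$ be blocks of two optimal partitions, with $|A(Y')|>0$. If $C$ and $C'$ are cores of $Y$ and $Y'$ respectively, then $C\cap C'$ is a core of $Y'$. Moreover, if $Y'$ has a core, then it has a smallest one.
\end{lem}

\begin{proof}
Since $A(Y')\subset A(Y)$, the set $C\cap C'$ contains $\interior A(Y')$, which is nonempty by~\eqref{eq:null}. The complement of $C\cup C'$ lies between $N(Y)$ and $\overline{N(Y)}$, so it is connected by Lemma~\ref{lem:connected}.

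We pass to the sphere, adding the point at infinity to the cobounded sets. This point is then an interior point, so adding or removing it does not affect connectedness. Janiszewski's theorem~\cite[\S61]{Kur68} states that if the union of two continua does not separate the sphere, then their intersection is connected. So $C\cap C'$ is a core of $Y'$.

Taking $Y=Y'$, we see that the cores of $Y'$ form a downward directed family of continua in the sphere. Their intersection is therefore connected, and it contains $\interior A(Y')$. It is the smallest core.
\end{proof}

\section{Structure of minimizers}\label{sec:main}

\begin{lem}\label{lem:competitor}
A set $E$ of the form~\eqref{eq:form} is contained in $\Om$ up to a null set, and it satisfies $\cF[E]\le\Lambda$. If $\Lambda\le0$, then $|E|>0$.
\end{lem}

\begin{proof}
Write $E=\bigcap_iE_i$, where $E_i=C_{Y_i}\oplus W$ and $Y_0$ is the cobounded block. Each $E_i$ is disjoint from $\spt Y_i$, so $|E\setminus\Om|=0$. The perimeter is subadditive under intersections and lower semicontinuous. Hence
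\[
P(E)\le\sum_iP(E_i),\qquad|E|\ge|E_0|-\sum_{i\ge1}|E_i^c|=\sum_i\sa{E_i}.
\]
By Proposition~\ref{prop:upper}, $\cF[E]\le\sum_i\cF[E_i]\le\Lambda$. If $\Lambda\le0$, the same inequalities give $|E|\ge\sum_i\sa{E_i}\ge\sum_iP(E_i)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
We may assume that $P(F)<\infty$. Let $X_i$ be the indecomposable components of $F^c$. One of them, say $X_0$, contains $H^c$. The measures $D1_{X_i}$ add up to $D1_{F^c}$, and their total variations add up as well. So the normal of $X_i$ agrees almost everywhere on $\de^*X_i$ with that of $F^c$, and $P(F)=\sum_iP(X_i^c)$. Moreover $-|F|=\sum_i\sa{X_i}$, and $|X_i^c|\ge|F|\ge w$.

The sets $Y_i=X_i\setminus\Om$ of positive measure form a partition $\cP$. By Proposition~\ref{prop:lower}, the monotonicity of the cost and~\eqref{eq:diam},
\begin{equation}\label{eq:chain}
\cF[F]=\sum_i\cF[X_i^c]\ge\sum_i\lambda(X_i)\ge\sum_{|Y_i|>0}\lambda(Y_i)\ge\Lambda .
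\end{equation}

Suppose that equality holds throughout. Then $\cP$ is optimal. By~\eqref{eq:diam} every $Y_i$ has positive measure, and $\lambda(X_i)=\lambda(Y_i)$. The latter means that the closed set $A(X_i)\subset A(Y_i)$ has full measure in $A(Y_i)$. By Proposition~\ref{prop:lower}, $A(X_i)$ is nonempty and connected, hence a core of $Y_i$, and $X_i^c=A(X_i)\oplus W$ up to a null set. Therefore $F=\bigcap_iX_i^c$ has the form~\eqref{eq:form}. Conversely, if $F$ has this form, equality follows from~\eqref{eq:chain} and Lemma~\ref{lem:competitor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Since $\kappa\ge h_\Om$, nontrivial minimizers exist. They satisfy $\cF\le0$, so their area is at least $4w$ by the Wulff inequality. Theorem~\ref{thm:ineq} gives $\Lambda\le\min\cF\le0$. It also shows that, if $\Lambda=\min\cF$, every nontrivial minimizer has the form~\eqref{eq:form}. Conversely, by Lemma~\ref{lem:competitor} any set of this form is a nontrivial minimizer, and its existence forces $\Lambda=\min\cF$.

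(ii) By~(i), $E_\kappa^M$ is a minimizer, and every nontrivial minimizer is of the form $E=\bigcap_{Y'\in\cP}(C_{Y'}\oplus W)$ with $\cP$ optimal. Each $Y\in\cP^f$ is contained in some $Y'\in\cP$, and then $C_{Y'}\subset A(Y')\subset A(Y)$. Hence $E\subset E^M_\kappa$.

(iii) By~\eqref{eq:diam}, the cobounded block $Y_0'$ of $\cP^c$ has cost at most $\Lambda\le0$, so $|A(Y_0')|\ge w$. For the other blocks $Y'$, the set $A(Y')$ is cobounded. By Lemma~\ref{lem:cores} all the smallest cores exist, and by~(i) $E_\kappa^m$ is a nontrivial minimizer. Let $E=\bigcap_{Y\in\cP}(C_Y\oplus W)$ be any nontrivial minimizer. Each $Y\in\cP$ is contained in some $Y'\in\cP^c$. By Lemma~\ref{lem:cores}, $C_Y\cap C^m_{Y'}$ is a core of $Y'$, so $C^m_{Y'}\subset C_Y$. Hence $E^m_\kappa\subset E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cheeger}]
If $h_\Om<r^{-1}$, Theorem~\ref{thm:main} gives $\Lambda_r(\Om)\le r\min\cF_{1/r}<0$, against the assumption. If $h_\Om=r^{-1}$, then $r\min\cF_{1/r}=0=\Lambda_r(\Om)$, and the same theorem provides an optimal partition with cores. If such a partition exists, Lemma~\ref{lem:competitor} gives $h_\Om\le r^{-1}$. The last assertion follows from~\eqref{eq:jordan}.
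\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holes}]
The components $Z_0,\dots,Z_k$ of $\Om^c$ are closures of connected open sets. The connected open sets $N_r(Z_i)$ are disjoint by assumption, and their union is the complement of $\Om^r$. By Proposition~\ref{prop:partitions}(b) and Lemma~\ref{lem:connected}, the only optimal partition is $\{Z_0,\dots,Z_k\}$. Its cost is $(1-k)wr^2-|\Om^r|$.

The set $\Om^r$ is nonempty: for $k=0$ because $\Lambda_r(\Om)\le0$, and for $k\ge1$ because the plane is connected. The set $A_r(Z_i)=\Om^r\cup\bigcup_{m\ne i}N_r(Z_m)$ is connected, since each $N_r(Z_m)$ has nonempty boundary contained in $\Om^r$. So all parts of Theorem~\ref{thm:main} apply.

It remains to identify $E^M_\kappa$. A point $p$ belongs to $\bigcap_i(A_r(Z_i)\oplus W_r)$ if and only if $p-W_r$ is contained in none of the sets $N_r(Z_i)$. As $p-W_r$ is connected, this happens if and only if it meets $\Om^r$, that is, if and only if $p\in\Om^r\oplus W_r$.
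\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:annulus}]
By Proposition~\ref{prop:partitions}(b) only two partitions have to be compared. Let $r\in(0,b)$. Keeping the two components of $\Om^c$ apart costs
\[
\pi(a+r)^2-\pi(b-r)^2=\pi(a+b)(2r-b+a).
\]
Merging them costs $\pi r^2-|\Om^r|$, where $\Om^r=\overline{B_{b-r}(0)}\setminus B_{a+r}(z)$. Both costs are continuous and strictly increasing in $r$, and they vanish at $(b-a)/2$ and at $\rho$ respectively. So $\Lambda_r(\Om)=0$ when $r$ is the larger of these two values.

If $\rho\le(b-a)/2$, the first partition is $\cP^f$. Its blocks leave no necks, and the set in Theorem~\ref{thm:main}(ii) is $\Om$. Otherwise $\cP^f=\{\Om^c\}$, and $\Om^\rho$ is nonempty and connected, being a closed disk minus an open disk. In both cases we conclude by Corollary~\ref{cor:cheeger} and Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{rem}
The condition on the blocks cannot be replaced by the connectedness of $\Om^r$. Let $W=B_1$ and $r=1/4$, and let $D$ consist of two unit disks joined by a long thin corridor. Then $D^r$ has two components of positive area, so the inequality in Theorem~\ref{thm:main}(i) is strict for $D$. Choose finitely many points in one bell so that every ball of radius $r$ centered in the corresponding component of $D^r$ contains one of them. Remove disks of radius $\varepsilon$ around these points, and call the result $\Om$. Then $\Om^r$ is connected. The minimum of $\cF_{1/r}$ has not decreased, while $\Lambda_r(\Om)\le\Lambda_r(D)+O(\varepsilon)$. So for small $\varepsilon$ the inequality is strict for $\Om$ too.
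\end{rem}

\section{Proof of Theorem~\ref{thm:iso}}\label{sec:iso}

By Theorem~\ref{thm:ineq} and~\eqref{eq:jordan}, every $F\subset\Om$ of area $V$ satisfies $rP(F)\ge V+wr^2-|\Om^r|$ for all $r\le R$. Equality holds exactly when $F=C\oplus W_r$ for a core $C$ of $\Om^c$. So it is enough to find one radius $r\le R$ and one core $C$ with $|C\oplus W_r|=V$.

Set $u(s)=|\Om^s\oplus W_s|$. Since $\Om$ is open, $u(s)\to|\Om|$ as $s\to0$. Hence $r=\sup\{s\le R:u(s)\ge V\}$ is positive. As $s\uparrow r$, the compact sets $\Om^s\oplus rK$ decrease to $\Om^r\oplus rK$. By~\eqref{eq:null} it follows that $u(r)\ge V$.

Next, there is a core $C'$ with $|C'\oplus W_r|\le V$. Observe that $\interior(\Om^r)\subset\bigcup_{s>r}\Om^s$. If $r=R$, this interior is empty, and any point of $\Om^R$ will do. If $r<R$, let $C'$ be the closure of the nested union $\bigcup_{s>r}\Om^s$, which is connected. Then $C'\oplus W_r$ is the nested union of the sets $\Om^s\oplus W_r$ with $r<s\le R$, and each of them has area at most $u(s)<V$.

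The family of cores with $|C\oplus W_r|\le V$ contains the closure of the union of any of its nonempty chains. By Zorn's lemma it has a maximal element $C$. Suppose that $|C\oplus W_r|<V$. Then $C$ is a proper subcontinuum of $\Om^r$. By the boundary bumping theorem~\cite[Corollary~5.5]{Nad92}, every neighborhood of $C$ contains a subcontinuum $C''$ of $\Om^r$ with $C\subsetneq C''$. If the neighborhood is small, \eqref{eq:null} gives $|C''\oplus W_r|<V$, against the maximality of $C$. Therefore $|C\oplus W_r|=V$. \qed

\end{document}
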